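\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\G}{\mathcal G}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The Einstein metric on the bundle of Weyl structures]{A short proof that the bundle of Weyl structures is Einstein}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Mettler showed that the bundle of Weyl structures of a torsion-free $|1|$-graded parabolic geometry carries a natural Einstein metric $h$ of split signature and non-zero scalar curvature. We give a short, elementary proof. The Levi-Civita connection of $h$ is block triangular, and since Jacobi operators are self-adjoint, a single diagonal block determines the Ricci tensor. Reading off this block from the Cartan connection gives $\Ric=-\frac12h$. The same block yields a short proof that the accompanying two-form is closed.
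\end{abstract}

\maketitle

\section{Introduction}\label{1}

Projective, conformal, almost Grassmannian and almost quaternionic structures are the best known \emph{AHS structures}, that is, parabolic geometries associated to a $|1|$-grading of a semisimple Lie algebra. Each of them comes with a family of preferred linear connections, indexed by its Weyl structures. Herzlich \cite{Herzlich} realized the Weyl structures of a parabolic geometry on a manifold $M$ as the sections of a bundle $A\to M$. In \cite{CM}, \v Cap and Mettler equipped $A$ with a splitting $TA=L^-\oplus L^+$, a split-signature metric $h$ and a non-degenerate two-form $\Omega$. Their central result \cite[Theorem 3.5]{CM} says that, for torsion-free AHS structures, $h$ is Einstein with non-zero scalar curvature. The purpose of this article is to give a simpler proof. We obtain the result in the following form, as Theorem \ref{thm:einstein}:

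\begin{thm*}
Let $A\to M$ be the bundle of Weyl structures of a torsion-free AHS structure, and let $h$ be the metric on $A$ induced by the Killing form. Then $\Ric=-\frac12h$. In particular, $h$ is Einstein with scalar curvature $-\dim M$.
\end{thm*}

For projective structures, the metric was constructed by Dunajski and Mettler \cite{DM}. In that case it is one of the modified Riemannian extensions shown to be Einstein in \cite[Theorem 2.1]{CGGV} by a computation in coordinates. The later article \cite{CM2} writes $h$ as a modification of a Patterson--Walker metric for all torsion-free AHS structures, but takes the Einstein property from \cite{CM}. We know of no other proof of the general case.

The argument of \cite{CM} starts from a canonical metric connection on $A$, whose torsion is the universal Cotton--York tensor $Y$. The Ricci contraction of its curvature is found with the help of representation theoretic results on the lowest component of the Cartan curvature. Passing to the Levi-Civita connection then adds terms containing derivatives of $Y$. To see that these cancel in the trace, one computes the Lie brackets of lifted vector fields, proves that the alternation of $Y$ vanishes, and expresses the vertical derivative of $Y$ through the Weyl curvature.

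Our observation is that these terms never have to be computed. The number $\Ric(a,a)$ is the trace of the self-adjoint operator $b\mapsto R(b,a)a$. As $L^-$ and $L^+$ are isotropic and dual to each other, they contribute equally to this trace. Hence it is enough to know $R(b,a)a$ modulo $L^+$. But modulo $L^+$, the Levi-Civita connection is a component of the Cartan connection, so its curvature is given by the structure equation. This leaves two algebraic traces. One vanishes by the definition of normality, and the other is a multiple of the Killing form. No derivative of the Cartan curvature has to be evaluated, and no representation theory is needed.

The formula we use for the Levi-Civita connection, and the fact that its correction term takes values in $L^+$, are also found in \cite{CM}. Triangular connections of this kind are characteristic of Walker metrics, see \cite{DR}. Our way of taking the trace is modeled on a classical fact about the metrics of Patterson and Walker \cite{PW}: their Ricci tensor is twice the symmetrized Ricci tensor of the underlying connection.

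Unlike the original proof, ours makes no use of the analysis of $d\Omega$. It does, however, shorten the proof of the other theorem announced in the introduction of \cite{CM}, which is \cite[Theorem 3.1]{CM}. We include this as Theorem \ref{thm:closed}:

\begin{thm*}
The two-form $\Omega$ on the bundle of Weyl structures of a parabolic geometry is closed precisely when the geometry is a torsion-free AHS structure.
\end{thm*}

Section \ref{2} contains the definitions, and Section \ref{3} the proofs. No result of \cite{CM} is used.

\section{The basic structures}\label{2}

We fix notation, following \cite{book} for parabolic geometries and \cite{CM} for the objects on $A$.

\subsection{Parabolic geometries and their curvature}\label{2.1}
Let $\g=\g_{-k}\oplus\dots\oplus\g_k$ be a $|k|$-graded real semisimple Lie algebra. Write $\g_-$ and $\p_+$ for the sums of the components of negative and of positive degree, and put $\p=\g_0\oplus\p_+$. By definition, $\g_1$ generates $\p_+$. The Killing form $B$ pairs $\g_j$ non-degenerately with $\g_{-j}$, and $B(\g_i,\g_j)=0$ for $i+j\neq0$. The \emph{grading element} $E\in\g_0$ acts on $\g_j$ as multiplication by $j$, see \cite[Proposition 3.1.2]{book}. Let $G$ be a Lie group with Lie algebra $\g$, let $P\subset G$ be a parabolic subgroup with Lie algebra $\p$, and let $G_0\subset P$ be the subgroup preserving the grading.

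The \emph{curvature function} $\kappa:\G\to\Lambda^2\g^*\otimes\g$ of a Cartan geometry $(\G\to M,\omega)$ of type $(G,P)$ is defined by
\begin{equation}\label{kappa}
d\omega(\xi,\eta)+[\omega(\xi),\omega(\eta)]=\kappa(\omega(\xi),\omega(\eta)).
\end{equation}
It is \emph{horizontal}, meaning that it vanishes whenever one argument lies in $\p$. We write $\kappa_j$ for its component in $\g_j$. The geometry is \emph{torsion-free} if $\kappa$ has values in $\p$. As in \cite{CM}, parabolic geometries are required to be regular and normal, and those with $k=1$ are called AHS structures. We need these two conditions only for $k=1$, where regularity is automatic and normality is equation \eqref{normal} below.

\subsection{Two traces}\label{2.2}
Let $k=1$, let $\{e_i\}$ be a basis of $\g_{-1}$, and let $\{e^i\}$ be the $B$-dual basis of $\g_1$. Normality is the vanishing of the Kostant codifferential $\partial^*\kappa$. Written out for $k=1$, see \cite[Lemma 3.1.11]{book}, this reads
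\begin{equation}\label{normal}
\textstyle\sum_i[e^i,\kappa(e_i,X)]=0\qquad\text{for all }X\in\g_{-1}.
\end{equation}
For $X,X'\in\g_{-1}$, let $r(X,X')$ be the trace of the endomorphism $U\mapsto[\kappa_0(U,X),X']$ of $\g_{-1}$. By invariance of $B$,
\[
r(X,X')=\textstyle\sum_iB([\kappa_0(e_i,X),X'],e^i)=B\big(\sum_i[e^i,\kappa_0(e_i,X)],X'\big).
\]
So the $\g_1$-component of \eqref{normal} says that $r=0$.

Next, for $S\in\g_0$ we have $B(E,S)=\tr(\ad(S)|_{\g_1})-\tr(\ad(S)|_{\g_{-1}})$ by the definition of $B$. Since $\g_1$ is dual to $\g_{-1}$, this gives
\begin{equation}\label{trace}
\tr(\ad(S)|_{\g_{-1}})=-\tfrac12B(E,S).
\end{equation}

\subsection{Local frames on the bundle of Weyl structures}\label{2.3}
For any $k$, the \emph{bundle of Weyl structures} is $A=\G\times_P(P/G_0)=\G/G_0$. Put $\m=\g_-\oplus\p_+$, and write $a=a_-+a_+$ for the decomposition of $a\in\m$. Choose a local section $s$ of the principal $G_0$-bundle $\G\to A$ and split
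\[
s^*\omega=\theta+\gamma,
\]
where $\theta$ has values in $\m$ and $\gamma$ has values in $\g_0$. At each point, $\omega$ is an isomorphism onto $\g$ which sends the tangent space of the $G_0$-orbit to $\g_0$. Hence $\theta$ is a coframe. \emph{We use $\theta$ to identify tangent vectors of $A$ with elements of $\m$}, and we write $\kappa$ for $\kappa\circ s$. The bracket $[a,b]$ of two tangent vectors is thus their bracket in $\g$.

The subbundles $L^-$ and $L^+$ of $TA$ correspond to $\g_-$ and $\p_+$, and
\[
h(a,b)=B(a,b),\qquad \Omega(a,b)=B(a_-,b_+)-B(a_+,b_-).
\]
A different choice of $s$ changes $\theta$ by the adjoint action of a $G_0$-valued function, so these objects are globally defined. They constitute the \emph{almost bi-Lagrangian structure} of \cite{CM}.

\section{The metric and the two-form}\label{3}

\subsection{The Levi-Civita connection modulo $L^+$}\label{3.1}
Suppose that $k=1$ and that the geometry is torsion-free. Then $[\m,\m]\subset\g_0$ and $\kappa_{-1}=0$. Pulling back \eqref{kappa} along $s$ and taking the components in $\m$ and $\g_0$, we get
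\begin{align}
d\theta(a,b)+[\gamma(a),b]-[\gamma(b),a]&=\kappa_1(a,b),\label{first}\\
d\gamma(a,b)+[\gamma(a),\gamma(b)]&=\kappa_0(a,b)-[a,b].\label{second}
\end{align}

\begin{lemma}\label{lem}
The Riemann curvature $R$ of $h$ satisfies
\[
\big(R(a,b)c\big)_-=\big[\kappa_0(a,b)-[a,b],\,c_-\big]\qquad\text{for all }a,b,c\in\m.
\]
\end{lemma}

\begin{proof}
Define a one-form $C$ with values in $\End(\m)$ by
\begin{equation}\label{C}
2B(C(a)b,c)=-B(\kappa_1(a,b),c)+B(\kappa_1(a,c),b)+B(\kappa_1(b,c),a).
\end{equation}
The right hand side is skew in $b$ and $c$, and alternating in $a$ and $b$ gives $C(a)b-C(b)a=-\kappa_1(a,b)$. Hence $\Gamma:=\ad(\gamma)|_{\m}+C$ has values in $\mathfrak{so}(\m,B)$, and $d\theta(a,b)+\Gamma(a)b-\Gamma(b)a=0$ by \eqref{first}. So $\Gamma$ is the Levi-Civita connection form of $h$ in the coframe $\theta$, and
\[
R(a,b)=d\Gamma(a,b)+\Gamma(a)\Gamma(b)-\Gamma(b)\Gamma(a).
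\]

For $c\in\g_1$, the right hand side of \eqref{C} vanishes, because $\g_1$ is isotropic and $\kappa$ is horizontal. Thus $C(a)$ has values in $\g_1$. The projection $q:\m\to\g_{-1}$ therefore satisfies $q\circ\Gamma=\ad(\gamma)\circ q$. Since $q$ is constant, it follows that
\[
q\circ R(a,b)=\ad\big(d\gamma(a,b)+[\gamma(a),\gamma(b)]\big)\circ q,
\]
and \eqref{second} gives the claim.
\end{proof}

\subsection{The Einstein condition}\label{3.2}
The lemma describes only part of $R$, but this part determines the Ricci tensor.

\begin{thm}\label{thm:einstein}
For every torsion-free AHS structure, the metric $h$ on $A$ satisfies $\Ric=-\frac12h$. In particular, it is Einstein with scalar curvature $-\dim M\neq0$.
\end{thm}

\begin{proof}
Let $a=X+Z$ with $X\in\g_{-1}$ and $Z\in\g_1$. By the pair symmetry of $R$, the operator $b\mapsto R(b,a)a$ is self-adjoint. Its trace is therefore
\begin{align*}
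\Ric(a,a)&=\textstyle\sum_iB(R(e_i,a)a,e^i)+\sum_iB(R(e^i,a)a,e_i)\\
&=2\textstyle\sum_iB(R(e_i,a)a,e^i).
\end{align*}
The pairing with $e^i$ depends only on the component in $\g_{-1}$, so Lemma \ref{lem} applies. As $\kappa_0(e_i,a)=\kappa_0(e_i,X)$ and $[e_i,a]=[e_i,Z]$, it gives
\[
\Ric(a,a)=2r(X,X)-2\textstyle\sum_iB([[e_i,Z],X],e^i).
\]
Since $\g_{-1}$ is Abelian, the Jacobi identity shows that $[[e_i,Z],X]=[[X,Z],e_i]$. By \eqref{trace}, the last sum thus equals
\[
-\tfrac12B(E,[X,Z])=-\tfrac12B([E,X],Z)=\tfrac12B(X,Z)=\tfrac14h(a,a).
\]
We arrive at
\begin{equation}\label{ric}
\Ric(a,a)=2r(X,X)-\tfrac12h(a,a).
\end{equation}
Normality gives $r=0$, so $\Ric=-\frac12h$ by polarization. The value of the scalar curvature follows from $\dim A=2\dim M$.
\end{proof}

\begin{remark}
Normality was used only after \eqref{ric}, so this identity holds for every torsion-free Cartan geometry of $|1|$-graded type. Putting $Z=0$ in it, we see that for such a geometry $h$ is Einstein if and only if $r$ is skew symmetric. We have not assumed that $\g$ is simple or that the center of $\g_0$ has dimension one.
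\end{remark}

\subsection{Closedness of the two-form}\label{3.3}
We finally allow arbitrary $k$. In the next proof, the argument for necessity is in substance that of \cite{CM}. For sufficiency we exhibit a local primitive of $\Omega$. On the homogeneous model $G/G_0$ it is, up to sign, the usual primitive of the Kirillov--Kostant form of the adjoint orbit of $E$. For projective structures, compare \cite{DW}.

\begin{thm}\label{thm:closed}
For a parabolic geometry, $d\Omega=0$ if and only if $k=1$ and the geometry is torsion-free.
\end{thm}

\begin{proof}
Let $k=1$ and $\kappa_{-1}=0$. For $X,X',U\in\g_{-1}$, Lemma \ref{lem} and the first Bianchi identity for $R$ give
\[
[\kappa_0(X,X'),U]=[\kappa_0(U,X'),X]-[\kappa_0(U,X),X'].
\]
Taking the trace in $U$ and using \eqref{trace}, we get
\[
-\tfrac12B(E,\kappa_0(X,X'))=r(X',X)-r(X,X')=0.
\]
Now pair \eqref{second} with $E$. Since $E$ is central in $\g_0$, the result is
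\[
d\big(B(E,\gamma)\big)(a,b)=-B([E,a],b)=\Omega(a,b).
\]
So $\Omega$ is locally exact.

Conversely, suppose that $d\Omega=0$. Let $J\in\End(\g)$ act as $-1$, $0$ and $1$ on $\g_-$, $\g_0$ and $\p_+$, respectively. For $u\in\g$, let $\hat u=\omega^{-1}(u)$ be the corresponding vector field on $\G$. The pullback of $\Omega$ to $\G$ takes the constant value $B(u,Jv)$ on $(\hat u,\hat v)$, and \eqref{kappa} shows that $\omega([\hat u,\hat v])=[u,v]-\kappa(u,v)$. Evaluating the exterior derivative of this pullback on $\hat u,\hat v,\hat w$, we obtain
\[
\textstyle\sum_{\text{cycl}}B\big(\kappa(u,v)-[u,v],Jw\big)=0.
\]
If $k\geq2$, take $u\in\g_{-2}$ and $v,w\in\g_1$. The curvature terms vanish by horizontality, and the sum equals $-B(u,[v,w])$. This forces $[\g_1,\g_1]=0$, which is impossible because $\g_1$ generates $\p_+\neq\g_1$. Hence $k=1$. Now take $u,v\in\g_{-1}$ and $w\in\g_1$. All brackets lie in $\g_0$, which is orthogonal to the image of $J$, so the sum equals $B(\kappa(u,v),w)$. Thus $\kappa_{-1}=0$.
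\end{proof}

\begin{thebibliography}{9}

\bibitem{CGGV}
E.~Calvi\~no-Louzao, E.~Garc\'{\i}a-R\'{\i}o, P.~Gilkey, and R.~V\'azquez-Lorenzo, \emph{The geometry of modified Riemannian extensions}, Proc. R. Soc. A \textbf{465} (2009), 2023--2040, arXiv:0901.1633.

\bibitem{CM}
A.~\v Cap and T.~Mettler, \emph{Geometric theory of Weyl structures}, Commun. Contemp. Math. \textbf{25} (2023), Paper No.~2250026.

\bibitem{CM2}
A.~\v Cap and T.~Mettler, \emph{Induced almost para-K\"ahler Einstein metrics on cotangent bundles}, arXiv:2301.03217.

\bibitem{book}
A.~\v Cap and J.~Slov\'ak, \emph{Parabolic geometries I. Background and general theory}, Mathematical Surveys and Monographs, vol.~154, American Mathematical Society, Providence, RI, 2009.

\bibitem{DR}
A.~Derdzinski and W.~Roter, \emph{Walker's theorem without coordinates}, J. Math. Phys. \textbf{47} (2006), 062504, arXiv:math/0603440.

\bibitem{DM}
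M.~Dunajski and T.~Mettler, \emph{Gauge theory on projective surfaces and anti-self-dual Einstein metrics in dimension four}, J. Geom. Anal. \textbf{28} (2018), 2780--2811.

\bibitem{DW}
M.~Dunajski and A.~Waterhouse, \emph{Einstein metrics, projective structures and the $SU(\infty)$ Toda equation}, arXiv:1906.11570.

\bibitem{Herzlich}
M.~Herzlich, \emph{Parabolic geodesics as parallel curves in parabolic geometries}, Internat. J. Math. \textbf{24} (2013), 1350067.

\bibitem{PW}
E.~M.~Patterson and A.~G.~Walker, \emph{Riemann extensions}, Quart. J. Math. Oxford Ser. (2) \textbf{3} (1952), 19--28.

\end{thebibliography}

\end{document}
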